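\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\cL}{{\cal L}}
\begin{document}

\title{Exact Electroweak Model Independent Tests of SU(3) Symmetry\\
in Charmless $b$ Hadron Decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which predictions of SU(3) symmetry for charmless $b$ hadron
decays survive both arbitrary dimension six interactions and
annihilation amplitudes of any size. The angular coefficients of
$B_u\to\rho^-\rho^0$, $B_s\to K^{*+}\rho^-$ and $B_s\to K^{*0}\rho^0$
are shown to obey four cubic equalities, which are generically also
sufficient for the symmetry. The full set of $B\to VV$ modes obeys ten
equalities beyond isospin for $\Delta S=0$ and six for $\Delta S=1$.
We prove that no such test can be linear in the rates when the final
state consists of octets and singlets, whatever their number. With
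decuplet baryons linear tests exist, and we find all of them for two body
decays of $B$, $\Lambda_b$ and $\Xi_b$.
\end{abstract}
\maketitle

Charmless hadronic $B$ decay amplitudes cannot yet be computed from first
principles, and much of their analysis rests on flavor SU(3)
symmetry~\cite{zep,ghlr}. In the symmetry limit the Standard Model (SM)
now disagrees with the data, by $3.6\sigma$ for decays to two
pseudoscalars $P=\pi,K$~\cite{pp} and by more than $5\sigma$ for decays
to two vectors $V$~\cite{vv}. A $B\to PP$ fit with factorizable SU(3)
breaking is, on the other hand, good~\cite{fang}. To separate symmetry
breaking from new physics one needs relations that new physics cannot
change. He, Leou and Wu~\cite{hlw} found such relations, for example
\begin{align}
A(B_d\to\pi^+\pi^-)&=A(B_s\to K^+\pi^-),\nonumber\\
A(B_d\to\pi^+K^-)&=A(B_s\to K^+K^-),
\label{old}
\end{align}
but they had to neglect annihilation. With annihilation kept, Grinstein
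and Lebed~\cite{gl} had noted that a four quark Hamiltonian leaves five
relations among the $B\to PP$ amplitudes in each of the sectors
$\Delta S=0$ and $\Delta S=1$. Those relations involve the relative phases
of different final states, which are not observable. Complete lists are
known for SM relations among CP asymmetries~\cite{glr} and for U-spin
amplitude sum rules~\cite{ggs}. For rates, a recent general algorithm
treats SU(2) and does not guarantee completeness~\cite{flasr}.

Here we obtain tests among observables that need no assumption about
annihilation. We call a relation {\it exact} if it holds in the SU(3)
limit for all coefficients of the operators up to dimension six and all
values of the SU(3) invariant amplitudes. Electromagnetic corrections are
left out. We write $(B_u,B_d,B_s)=(b\bar u,b\bar d,b\bar s)$, take neutral
kaons to be flavor eigenstates, and remove phase space from the rates
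$\Gamma$. There are three results.

The first concerns $B\to VV$. From the transversity amplitudes of a mode
form
\begin{equation}
a=(A_0,A_\parallel,iA_\perp)^T,\qquad W={\rm Re}(aa^\dagger).
\end{equation}
The angular distribution is proportional to $|g\cdot a|^2=g^TWg$, where
$g_1=\cos\theta_1\cos\theta_2$ and
$g_2+ig_3=\sin\theta_1\sin\theta_2\,e^{i\varphi}/\sqrt2$. The entries of
$W$ are thus the six measured angular coefficients~\cite{cw}. Five are
independent, since $\det W=0$. Let
\begin{align}
W_1&=2W(B_u\to\rho^-\rho^0),\quad W_2=W(B_s\to K^{*+}\rho^-),\nonumber\\
W_3&=2W(B_s\to K^{*0}\rho^0),
\end{align}
and let $\widetilde W$ be the matrix of cofactors of $W$. We find the
exact equalities
\begin{align}
&\Tr[\widetilde W_1(W_2-W_3)]=\Tr[\widetilde W_2(W_3-W_1)]=0,\nonumber\\
&\Tr[\widetilde W_3(W_1-W_2)]=0,\nonumber\\
&\det(2W_1+2W_2-W_3)=0.
\label{cubic}
\end{align}
Conversely, if the $W_i$ have rank two with linearly independent null
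vectors, Eq.~(\ref{cubic}) is sufficient for the three modes to be
compatible with SU(3). With all $VV$ modes included, the matrices $W$ of
each sector obey precisely 14 independent exact equalities. Ten of them
for $\Delta S=0$, and six for $\Delta S=1$, go beyond isospin. The CP
conjugate decays obey a second copy of these equalities.

The second result is that rates alone cannot provide such equalities.
Within one sector, the rates of $B\to PP$, of $B\to PV$, or of $B\to VV$,
together with their CP conjugates, obey no exact equality, linear or not,
except the isospin relation
\begin{equation}
\Gamma(B_s\to\pi^+\pi^-)=2\Gamma(B_s\to\pi^0\pi^0)
\label{iso}
\end{equation}
and its $\rho\rho$ version. Moreover, for decays of $B$, $\Lambda_b$ and
$\Xi_b$ into {\it any number} of octet, singlet or nonet hadrons, there is
no other exact linear relation among the rates. This holds for integrated
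rates and for differential rates at generic momenta.

The third result is the complete list of exact linear rate relations for
two body decays of these hadrons with a decuplet in the final state. In
each sector there is one for $10\otimes8$, three for
$8\otimes\overline{10}$ and four for $10\otimes\overline{10}$. They are
given in Eqs.~(\ref{r1}), (\ref{r2}), (\ref{r3}), (\ref{r4}) and
(\ref{r5}). All eight with $\Delta S=0$, and two with $\Delta S=1$, go
beyond isospin. Examples are
\begin{equation}
\Gamma(\Xi_b^0\to\Sigma^{*+}\pi^-)=\Gamma(\Xi_b^0\to\Xi^{*0}K^0),
\label{xib}
\end{equation}
which is known in the SM~\cite{rsd}, and the $\Delta S=1$ rule
\begin{align}
&6\Gamma(B_u\to\Sigma^{*-}\overline{\Delta^0})
-6\Gamma(B_u\to\Xi^{*-}\overline{\Sigma^{*0}})\nonumber\\
&\quad+2\Gamma(B_u\to\Omega^-\overline{\Xi^{*0}})\nonumber\\
&=2\Gamma(B_d\to\Sigma^{*-}\overline{\Delta^-})
-3\Gamma(B_d\to\Xi^{*-}\overline{\Sigma^{*-}})\nonumber\\
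&\quad+2\Gamma(B_d\to\Omega^-\overline{\Xi^{*-}}).
\label{six}
\end{align}
We now derive these statements.

After Fierz transformations, the most general Hamiltonian for $b\to q$,
with $q=d$ or $s$, is
\begin{equation}
H^q_{eff}=\sum_k\sum_{l=u,d,s}c_k^{ql}
(\bar q\,\Gamma_k b)(\bar l\,\Gamma'_k l)+H^q_3 .
\end{equation}
Here $k$ labels the Lorentz and color structure, and $H_3^q$ contains the
dipole and charm operators, which are triplets. Let $e_j$ be the unit
columns in flavor space, $e_{jk}=e_je_k^T$ and $v=e_q^T$. The matrix
element of the $k$th structure is an SU(3) invariant $J_k(v,X)$, linear in
$v$, in the matrix $X$ and in the hadron flavor tensors, evaluated at
$X=e_{ll}$. Triplets correspond to $X=1$. The initial state is a column
$B=e_i$, where $i=u,d,s$ stands for $(B_u,B_d,B_s)$ or
$(\Xi_b^-,\Xi_b^0,\Lambda_b)$. An octet or nonet member is either an off
diagonal $e_{jk}$, with the flavor of $j\bar k$, or a real diagonal matrix
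$x$. We call the latter flavorless.

Let $\cL_l$ be the linear space of amplitude arrays $J(v,e_{ll})$ as $J$
runs over all invariants, and let $\cL=\cL_u+\cL_d+\cL_s$. Since
$(\Tr X)J(v,1)$ is also an invariant, each $\cL_l$ contains $J(v,1)$.
Any two of the $\cL_l$ therefore span $\cL$.

Every electroweak model gives amplitudes in $\cL$, and every element of
$\cL$ is allowed. Indeed, the $(V-A)(V+A)$ and $(S+P)(S+P)$ operators,
each with two color contractions, are four structures unrelated by Fierz
identities or parity. Give two of them the coefficients $1,i$ with $l=u$,
and the other two $1,i$ with $l=d$. The amplitude is
$J_1+iJ_2+J_3+iJ_4$, and CP conjugation changes $i$ to $-i$. The $b$ and
$\bar b$ amplitudes thus range independently over $\cL$. As either sector
can also be switched off, a linear relation splits into separate ones for
each sector and for $b$ and $\bar b$.

The weight of $H^q_{eff}$ occurs once in $3$, once in $\bar6$ and twice in
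$15$. (These labels are conjugate to those of Ref.~\cite{hlw}.) Their
products with the initial $\bar3$ are $1+8$, $8+\overline{10}$ and
$8+10+27$. If the final state contains the representation $r$ with
multiplicity $m_r$, then
\begin{equation}
\dim\cL=m_1+4m_8+2m_{10}+m_{\overline{10}}+2m_{27}.
\label{dim}
\end{equation}
Explicit amplitudes will be written for $q=s$. Those for $q=d$ follow by
exchanging $d$ and $s$ in all hadrons.

For two octets $M$ and $M'$, listing all index contractions gives
\begin{align}
A={}&vMTM'B+(vMB)\Tr(CM')+vMM'DB\nonumber\\
&+(vB)\Tr(EMM')+\epsilon\,(M\leftrightarrow M'),
\label{amp}
\end{align}
with arbitrary complex diagonal matrices $T,C,D,E$. Bose symmetry requires
$\epsilon=1$ for $PP$ and for each transversity amplitude of $VV$. For
$PV$, the sum and the difference of the two orderings have $\epsilon=1$
and $\epsilon=-1$, with unrelated parameters. The amplitudes are named and
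listed in Table~\ref{t1}.

The table shows that the corrections to Eq.~(\ref{old}) are
\begin{equation}
G_u-F_d=G_0+(D_s-D_d)+(E_s-E_d).
\end{equation}
In the SM the two brackets vanish. The correction is then the pure
annihilation amplitude $G_0$, whose measurement was proposed as a check in
Ref.~\cite{hlw}. The operator $\bar sb\,\bar ss$, however, allows $E=0$
with arbitrary $D_s$, and $\bar db\,\bar dd$ does the same for
$\Delta S=0$. Beyond the SM, Eq.~(\ref{old}) can therefore fail in the
SU(3) limit even if $B_s\to\pi\pi$ and $B_d\to K^+K^-$ vanish.

Put $\lambda_u=e_{uu}-e_{ss}$, $\lambda_d=e_{dd}-e_{ss}$ and
$\lambda=\lambda_u-\lambda_d$. The state $\sqrt2\pi^0$ is $\lambda$ for
$\Delta S=1$ and, after the exchange of $d$ and $s$, $\lambda_u$ for
$\Delta S=0$. For $\epsilon=1$ the table gives
\begin{subequations}\label{sym}
\begin{align}
F_d&=N_u(\lambda_u)-N_d(\lambda_u),\label{a}\\
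F_u&=N_d(\lambda_d)-N_u(\lambda_d),\label{b}\\
G_0&=\tfrac12Z(\lambda,\lambda),\label{c}\\
G_u&=\tfrac12Z(\lambda_u,\lambda_u)+N_u(\lambda_u),\label{d}\\
G_d&=\tfrac12Z(\lambda_d,\lambda_d)+N_d(\lambda_d).\label{e}
\end{align}
\end{subequations}
These are the five relations of Ref.~\cite{gl} in a convenient basis. For
$\epsilon=-1$, with $t=G_u-G_d+G_0$,
\begin{align}
N_u(\lambda_u)-N_d(\lambda_u)&=2F_u-F_d+2t,\nonumber\\
N_d(\lambda_d)-N_u(\lambda_d)&=2F_d-F_u-2t,\nonumber\\
N_u(\lambda)-Z(\lambda_u,\lambda_d)&=F_u+t.
\label{anti}
\end{align}
There are 12 amplitudes for $\epsilon=1$ and 10 for $\epsilon=-1$, and
$\dim\cL=7$ in both cases, so these lists are complete. By
Eq.~(\ref{dim}), amplitudes with a singlet meson are unconstrained. We
take $\eta_8$ to overlap with both $\eta$ and $\eta'$, and $\omega_8$ with
both $\omega$ and $\phi$.

We can now prove the first result. The idea that several helicity
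amplitudes can fix the relative phases of different $VV$ modes was used by
Atwood and Soni~\cite{as} to extract weak phases in the SM. Here we
eliminate the relative phases. For $\Delta S=0$, Eq.~(\ref{a}) reads
\begin{align}
\sqrt2\,a(B_u\to\rho^-\rho^0)={}&a(B_s\to K^{*+}\rho^-)\nonumber\\
&+\sqrt2\,a(B_s\to K^{*0}\rho^0),
\end{align}
and no other relation involves only these modes. They are therefore
compatible with SU(3) if and only if $W_i={\rm Re}(a_ia_i^\dagger)$ for
some complex vectors with $a_1+a_2+a_3=0$.

Suppose such vectors exist. If $W_1$ has rank less than two,
$\widetilde W_1=0$. Otherwise $\widetilde W_1$ is proportional to
$n_1n_1^T$, where $n_1$ is the real null vector of $W_1$. Then
$n_1\cdot a_1=0$, so $|n_1\cdot a_2|^2=|n_1\cdot a_3|^2$. This is the
first trace equality, and the other two follow in the same way. Also
\begin{equation}
2W_1+2W_2-W_3={\rm Re}[(a_1-a_2)(a_1-a_2)^\dagger]
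\end{equation}
has rank at most two, which gives the fourth equality.

For the converse, use the null vectors as a basis and write
$(W_i)_{jk}=n_j^TW_in_k$. Row and column $i$ of $W_i$ vanish. The trace
equalities allow us to define a real symmetric matrix $S$ by
\begin{equation}
S_{ii}=(W_j)_{ii}=(W_k)_{ii},\qquad S_{jk}=-(W_i)_{jk},
\label{gram}
\end{equation}
for distinct $i,j,k$. Substitution gives $2W_1+2W_2-W_3=USU$ with
$U={\rm diag}(1,1,-2)$, so $\det S=0$. The upper $2\times2$ block of $S$
is positive definite because $W_3$ has rank two. Hence $S$ is positive
semidefinite of rank two, and $S_{jk}={\rm Re}(\xi_j\xi_k^*)$ for some
complex $\xi_j$. Define the $a_i$ through their components $n_j\cdot a_i$,
\begin{align}
a_1&=(0,-\xi_2,\xi_3),\quad a_2=(\xi_1,0,-\xi_3),\nonumber\\
a_3&=(-\xi_1,\xi_2,0).
\end{align}
They sum to zero and reproduce the $W_i$, as required.

Next we count all equalities. A sector has 17 $VV$ modes, hence 85
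observables, and $6(17-5)=72$ real parameters. At a generic point each
$W_f$ has rank two, so the variations that leave it unchanged to first
order are $\delta a_f=i\vartheta_fa_f$. We show that Eq.~(\ref{sym})
forces all $\vartheta_f$ to be equal. The relations have real
coefficients. Thus, if at most six modes obey no relation among
themselves, their vectors $a_f$ are generically independent over the reals
in $\mathbb C^3=\mathbb R^6$. Equation~(\ref{a}) is the only relation
among its modes, of which there are at most seven. Their $\vartheta_f$
are therefore equal, and a common rotation sets them to zero.

For $\Delta S=1$ this covers seven modes. Taking in turn (\ref{b}),
(\ref{d})$-$(\ref{e}), (\ref{d}) and (\ref{c}) brings in 1, 4, 4 and 1 new
modes. For $\Delta S=0$ we start from three modes, and (\ref{b}),
(\ref{d}), (\ref{c})$-$(\ref{e}) and (\ref{c}) bring in 5, 2, 4 and 3. No
combination of Eqs.~(\ref{sym}) involves only one of these groups, so at
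each step the new $\vartheta_f$ vanish. The allowed data thus have
dimension 71, which leaves $85-71=14$ equalities.

By the same argument an isolated relation among $m\le7$ modes gives $7-m$
equalities. For $\Delta S=1$ the isospin relations are
(\ref{a})$+$(\ref{b}) and (\ref{c}), which give $3+5=8$. For $\Delta S=0$
there is only (\ref{d}), which gives 4. This completes the first result.

For the second result we begin with two mesons. The rates $|A_f|^2$ fill
an open set if the differential of the map from $\cL$ to the rates is onto
at one point. A real vector $w$ is orthogonal to the image of the
differential precisely when $r_f=w_fA_f^*$ are the coefficients of an
amplitude relation. Suppose that two modes enter the relations only through
one combination $cA_f+c'A_{f'}$, with $c,c'$ real and nonzero, and that
$A_f/A_{f'}$ is not constant on $\cL$. This ratio is generically not real.
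Since $r_f/c=r_{f'}/c'$, while $r_fA_f$ and $r_{f'}A_{f'}$ are real, both
coefficients vanish.

Pairs that differ by $\eta\leftrightarrow\eta'$ or
$\omega\leftrightarrow\phi$ remove in this way every relation containing
an isoscalar. For $\Delta S=1$ there remain (\ref{c}) and, for each
ordering, $N_u(\lambda)-N_d(\lambda)=F_u+F_d$. They involve disjoint sets
of modes, and each is removed by any pair of its modes. The only exception
is (\ref{c}) for $PP$, where the ratio is constant and Eq.~(\ref{iso})
results. For $\Delta S=0$ there remain the first of Eqs.~(\ref{anti}),
(\ref{d}) and (\ref{a}). They are removed, in this order, by the pairs
$(K^+K^{*-},K^{*+}K^-)$, $(\pi^-\pi^+,\pi^0\pi^0)$ and
$(\pi^-K^+,K^0\pi^0)$, or their $PV$ versions. The $VV$ case reduces to
$PP$ on keeping one transversity amplitude.

Now take any number of final multiplets, distinguished by their species or
momenta. An exact linear relation $\sum_fw_f|A_f|^2=0$ is equivalent, by
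polarization, to
\begin{equation}
w(A,A')\equiv\sum_fw_fA_f^*A'_f=0\quad\hbox{for all }A,A'\in\cL .
\label{pol}
\end{equation}
We first prove a reduction rule. Let one multiplet $M$ be an octet or a
nonet, with flavorless members $x^\alpha$, and let $w^\alpha$ be the
restriction of $w$ to modes with $M=x^\alpha$. {\it Then each $w^\alpha$
satisfies Eq.~(\ref{pol}) for the system with $M$ deleted.} The other
multiplets may be arbitrary.

Let $J,J'$ be invariants of the smaller system, and let $l\ne q$ and $m$
be flavors. In Eq.~(\ref{pol}) choose
\begin{align}
A&=J(vM,e_{ll}),\;\;J(v,e_{ll}M)\;\hbox{ or }\;(\Tr M)J(v,e_{ll}),
\nonumber\\
A'&=J'(v,e_{mm}M)\;\hbox{ or }\;J'(v,Me_{mm}).
\end{align}
An off diagonal $M$ contributes to the first $A$ only if it lies in row
$q$, to the second only if it lies in row $l$, and never to the third. It
contributes to the two forms of $A'$ only if it lies in row $m$ or column
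$m$, respectively. Use the second form when the row selected by $A$ is
$m$, and the first otherwise. Only diagonal $M$ survive, and
\begin{equation}
\sum_\alpha\ell(x^\alpha)\,x^\alpha_m\,
w^\alpha\big(J(v,e_{ll}),J'(v,e_{mm})\big)=0
\end{equation}
for $\ell(x)=x_q$, $x_l$ and $\Tr x$. These span all linear forms on
diagonal matrices, and the $x^\alpha$ are independent, so the coefficient
of each $\ell(x^\alpha)$ vanishes. Using both values of $l$ we obtain
$w^\alpha(\cL,\cL_m)=0$ whenever $x_m^\alpha\ne0$. If $x^\alpha$ has two
nonzero entries, the rule follows. Otherwise $\Tr x^\alpha\neq0$, and we
take $A'=(\Tr M)J'(v,e_{mm})$, which replaces $x^\alpha_m$ by
$\Tr x^\alpha$.

Suppose that all final multiplets are octets or nonets; unmixed singlets
play no role. We use induction on their number. With none there is the
single amplitude $vB$ and no relation. By the reduction rule, $w$ then
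vanishes on every mode that contains a flavorless member. Let $f$ be any
other mode. Each flavor occurs equally often among its upper indices
(those of $B$ and the first indices of the $e_{jk}$) and its lower indices
(those of $v$ and the second indices). Number the upper and the lower
indices of each flavor. Let $A$ contract upper index $\nu$ with lower
index $\nu$, and let $A'$ contract it with lower index $\nu+1$,
cyclically. If $l,m$ are the flavors other than $q$, insert $e_{ll}$ in one
contraction of flavor $l$ in $A$, and $e_{mm}$ in one of flavor $m$ in
$A'$, whenever these flavors occur. Both $A$ and $A'$ belong to $\cL$.

The two sets of contractions together connect all indices within each of
the three groups. Hence, for a mode without flavorless members, $A^*A'$ is
nonzero only if the indices in each group agree. Their values are fixed by
$v$, $e_{ll}$ and $e_{mm}$, so the mode is $f$. Equation~(\ref{pol}) gives
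$w_f=0$.

This also covers integrated rates. The invariant amplitudes may be
concentrated near one generic point of phase space and its images under
permutations. Statistics restricts the flavor tensor at such a point only
for two body states of identical multiplets, which were treated above. The
second result is proved.

We turn to decuplets, whose SM amplitudes are given in
Refs.~\cite{rsd,chua}. Represent a decuplet by cubic monomials in a column
$z$, and an antidecuplet by cubic monomials in a row $y$. An invariant is
then a polynomial. The squared modulus of a coefficient, denoted by $R$,
is the rate multiplied by 1, 3 or 6 for each decuplet or antidecuplet,
according to the number of orderings of its quark content. It is enough to
consider one spin configuration.

For $10\otimes8$ take
\begin{align}
A={}&(vz)[\det(DB,z,Mz)+\det(B,z,TMz)\nonumber\\
&+\det(B,z,MCz)]+(vMz)\det(B,z,Ez).
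\end{align}
Let $B=e_i$ and $M=e_{jk}$ with $j\ne k$. The twelve modes with $j\ne i$
have coefficients $\pm(\beta_{ij}+C_k)$, where
$\beta_{ij}=D_i+T_j+\delta_{js}(E_s-E_l)$ and $l\ne i,j$. The six
$\beta_{ij}$ are independent: $D$ and $T$ supply five directions and
$E_u-E_d$ the sixth. The family has dimension $6+3-1=8$, so by
Eq.~(\ref{dim}) it is all of $\cL$. The two remaining off diagonal modes
have $i=j=s$ and the common coefficient $E_d-E_u$.

Deleting $M$ leaves the three coefficients of $(vz)\det(B,z,Ez)$. They are
constrained only to sum to zero, so their squared moduli are linearly
independent. By the reduction rule, flavorless modes have zero weight.
Each product $\beta_{ij}C_k^*$ occurs in just one of the twelve modes, so
these have zero weight too. The only relation is
\begin{equation}
\Gamma(\Lambda_b\to\Delta^+K^-)=\Gamma(\Lambda_b\to\Delta^0\bar K^0),
\label{r1}
\end{equation}
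whose $\Delta S=0$ form is Eq.~(\ref{xib}). It applies equally to vector
mesons and to $B$ decays into a decuplet and an octet antibaryon.

For $8\otimes\overline{10}$ take
\begin{align}
A={}&(yDB)\det(v,y,yM)+(vB)\det(yM,y,yE)\nonumber\\
&+(yB)[\det(v,y,yTM)+\det(vM,y,yC)],
\label{amp2}
\end{align}
with $D_s=0$ and $T={\rm diag}(\tau,-\tau,0)$. Table~\ref{t2} lists the
coefficients. They contain seven independent parameters, so the family is
all of $\cL$. In a relation, the terms $h_u\kappa^*$ and $h_d\kappa^*$
force zero weight for the two $B_s\to\Xi$ modes and for flavorless $B_s$
modes with $x_s\ne0$. The terms $\tau\kappa^*$ then remove
$B_s\to\Sigma^\pm$, and the terms $\kappa\kappa^*$ leave only
\begin{equation}
\Gamma(B_s\to p\,\overline{\Delta^+})
=\Gamma(B_s\to n\,\overline{\Delta^0}).
\label{r2}
\end{equation}
For $i=u,d$, cancelling the terms that contain $D_i$ fixes the four off
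diagonal weights in terms of the two flavorless ones. With
$\delta=x_d-x_u$, the resulting combinations are
\begin{align}
Q_i(x)={}&R_i(x)-\tfrac12\delta(\delta+x_s)R_i(\Sigma^+)\nonumber\\
&-\tfrac12\delta(\delta-x_s)R_i(\Sigma^-)\nonumber\\
&+\delta x_s[R_i(\Xi^0)-R_i(\Xi^-)]\nonumber\\
={}&x_s^2|\tau+h_s|^2-\delta^2|\tau|^2+\delta x_s(|h_d|^2-|h_u|^2).
\end{align}
The last line does not depend on $i$. In either sector it gives two
independent forms for the physical states $x=\Sigma^0,\Lambda$. The
remaining relations are therefore exactly
\begin{equation}
Q_u(\Sigma^0)=Q_d(\Sigma^0),\qquad Q_u(\Lambda)=Q_d(\Lambda).
\label{r3}
\end{equation}
For $\Delta S=0$ these states are $x={\rm diag}(1,0,-1)/\sqrt2$ and
${\rm diag}(1,-2,1)/\sqrt6$.

For $10\otimes\overline{10}$, listing all contractions gives
\begin{align}
A={}&(vz)(yz)[(yB)(yTz)+(yDB)(yz)]\nonumber\\
&+(vB)(yEz)(yz)^2 .
\end{align}
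A $B_s$ mode is a baryon with quark numbers $\nu=(\nu_u,\nu_d,\nu_s)$ and
its antiparticle. Its amplitude is $\nu\cdot E/3+\nu_s\ell(\nu)$, where
$\ell$ is an arbitrary affine function determined by $T$ and $D_s$. We use
the fact that quadratic polynomials take arbitrary values on the corners
and edge midpoints of a triangle. The terms $E\ell^*$ then force zero
weight on the six modes with $\nu_s\ge1$. The terms $EE^*$ require the
other four weights to annihilate quadratic polynomials on a line. Writing
$\Gamma_\Delta=\Gamma(B_s\to\Delta\overline\Delta)$, we are left with a
rule of Shmushkevich type~\cite{shm},
\begin{equation}
\Gamma_{\Delta^{++}}-3\Gamma_{\Delta^+}
+3\Gamma_{\Delta^0}-\Gamma_{\Delta^-}=0.
\label{r4}
\end{equation}

For $i=u,d$ the baryon is $sjk$ and the antibaryon is
$\bar i\bar j\bar k$. The coefficient is $(T_j+T_k)/2+D_i$, doubled if
$j\ne k$. Apart from the doubling, this is an affine function on the
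triangle of six pairs $jk$. The terms containing $D_i$ require each set of
six weights to annihilate affine functions. The terms $TT^*$ require the
two sets to be opposite. The $6-3$ solutions are
\begin{align}
&2R_u(jj)+2R_u(kk)-R_u(jk)\nonumber\\
&\quad=2R_d(jj)+2R_d(kk)-R_d(jk),
\label{r5}
\end{align}
for $jk=ud,us,ds$. Both sides equal $|T_j-T_k|^2$, and $jk=ds$ gives
Eq.~(\ref{six}).

Isospin alone cannot connect different isospin multiplets of initial or
final hadrons. For $\Delta S=1$ only Eq.~(\ref{r5}) with $jk=us,ds$ does
so, and the other relations follow from $\Delta I\le1$. For $\Delta S=0$
all eight do. This proves the third result.

The three modes of Eq.~(\ref{cubic}) are flavor specific when
$K^{*0}\to K^+\pi^-$ is used, so no tagging or time dependence is needed.
The third trace equality is particularly simple. One finds $n_3$ from the
all charged final state of $B_s\to K^{*0}\rho^0$ and tests
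\begin{equation}
2\,n_3^TW(B_u\to\rho^-\rho^0)\,n_3=n_3^TW(B_s\to K^{*+}\rho^-)\,n_3 .
\end{equation}
Like Eq.~(\ref{old}), this equates two rates, now with an angular weight,
but it has no annihilation correction. Two combinations of
Eq.~(\ref{cubic}) need no branching ratios at all. In the basis of
Eq.~(\ref{gram}) they are
\begin{align}
(W_2)_{11}(W_3)_{22}(W_1)_{33}&=(W_3)_{11}(W_1)_{22}(W_2)_{33},
\nonumber\\
\mu_1^2+\mu_2^2+\mu_3^2-2\mu_1\mu_2\mu_3&=1,
\end{align}
where $\mu_i=-(W_i)_{jk}/\sqrt{(W_i)_{jj}(W_i)_{kk}}$. The first is the
product of the trace equalities and the second is $\det S=0$. Both are
unchanged when each $W_i$ is rescaled separately. They are thus free of the
$B_s$ production fraction and of any SU(3) breaking that multiplies a mode
by a polarization independent factor. They do require the small transverse
amplitudes of $B_u\to\rho^-\rho^0$ to be resolved.

We have made no comparison with data, since the tests need full angular
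analyses of the $B_s\to K^*\rho$ modes or rates of rare baryonic decays.
Our classification does not include mixing induced asymmetries, nonlinear
relations between the two sectors, $\Omega_b$ decays, or multibody states
with decuplets. A violation of any of the exact equalities obtained here
could not be attributed to annihilation or to new dimension six quark
interactions, and would measure the breaking of SU(3) itself.

\begin{table*}[t]
\caption{Two meson amplitudes from Eq.~(\ref{amp}), with $M$ written
first. The flavorless states $x,x'$ are traceless and
$C\cdot x=\sum_lC_lx_l$. For $\Delta S=0$, $x$ denotes
$x_uu\bar u+x_ds\bar s+x_sd\bar d$. The rate for two identical mesons
carries a factor $1/2$.}
\label{t1}
\begin{tabular}{|c|l|l|l|}
\hline
Name&$\Delta S=1$&$\Delta S=0$&Amplitude\\
\hline
$F_u$&$B_u\to\bar K^0\pi^-$&$B_u\to K^0K^-$&$T_d+D_u$\\
$F_d$&$B_d\to K^-\pi^+$&$B_s\to\pi^-K^+$&$T_u+D_d$\\
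$N_u(x)$&$B_u\to K^-x$&$B_u\to\pi^-x$&
$(T_u+D_u)x_u+\epsilon(T_s+D_u)x_s+C\cdot x$\\
$N_d(x)$&$B_d\to\bar K^0x$&$B_s\to K^0x$&
$(T_d+D_d)x_d+\epsilon(T_s+D_d)x_s+C\cdot x$\\
$G_u$&$B_s\to K^-K^+$&$B_d\to\pi^-\pi^+$&$T_u+D_s+E_s+\epsilon E_u$\\
$G_d$&$B_s\to\bar K^0K^0$&$B_d\to K^0\bar K^0$&$T_d+D_s+E_s+\epsilon E_d$\\
$G_0$&$B_s\to\pi^+\pi^-$&$B_d\to K^+K^-$&$E_u+\epsilon E_d$\\
$Z(x,x')$&$B_s\to xx'$&$B_d\to xx'$&
$(1+\epsilon)[(T_s+D_s)x_sx'_s+\sum_lE_lx_lx'_l]
+x_s\,C\cdot x'+\epsilon x'_s\,C\cdot x$\\
\hline
\end{tabular}
\end{table*}

\begin{table}[t]
\caption{Coefficients from Eq.~(\ref{amp2}) for $\Delta S=1$. The
antidecuplet member is fixed by flavor conservation. $h_k$ and $\kappa_k$
are the coefficients of the single monomial in $\det(e_k^T,y,yC)$ and
$\det(e_k^T,y,yE)$, so that $\sum_kh_k=\sum_k\kappa_k=0$.}
\label{t2}
\begin{tabular}{|c|c|c|}
\hline
Baryon&$B_i$, $i=u,d$&$B_s$\\
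\hline
$\Sigma^+$&$D_i+\tau$&$\tau+\kappa_d$\\
$\Sigma^-$&$-D_i+\tau$&$\tau+\kappa_u$\\
$\Xi^0$&$D_i+h_d$&$h_d+\kappa_d$\\
$\Xi^-$&$-D_i+h_u$&$h_u+\kappa_u$\\
$p$, $n$&no mode&$\kappa_s$\\
$x$&$(x_d-x_u)D_i+x_s(\tau+h_s)$&$x_s(\tau+h_s)+\kappa\cdot x$\\
\hline
\end{tabular}
\end{table}

\end{document}
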